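\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}

\begin{document}

\title{A count of saddles that rules out periodic Hamiltonians on the regular pentagon space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hausmann and Knutson that no circle
acts symplectically and nontrivially on the regular pentagon space.
On a closed symplectic $4$-manifold with $[\omega]=c_1$, a suitably normalized
periodic Hamiltonian has at most two saddles on each side of zero, because its
Duistermaat--Heckman function is positive at $1$. This forces $b_2\le4$, whereas
the pentagon space has $b_2=5$.
\end{abstract}

\section{The result}

The space $P$ of equilateral pentagons in $\R^3$ is a symplectic $4$-manifold
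which becomes toric after a generic small change of the edge lengths
\cite{Kl,KM}. Hausmann and Knutson \cite{HK} discovered that $P$ itself has no
symplectic circle action. They compute its Riemann--Roch number, exclude actions
with isolated fixed points by Karshon's theorem that these extend to toric
actions \cite[Theorem 5.1]{Ka}, and exclude the others by counting lattice
points under the graph of the Duistermaat--Heckman function. A second route
identifies $P$ with a four-fold blow-up of $\C P^2$ and uses pseudoholomorphic
exceptional spheres, as in the more general theorem of Karshon and Kessler
\cite{KK}.

Below we use only two properties of $P$, namely $[\omega]=c_1$ and $b_2=5$, and
show that they are incompatible with a periodic Hamiltonian. The argument needs
no classification or extension theorem, no Riemann--Roch number and no
holomorphic curves. Its inputs are the local normal form at a fixed point, Morse
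theory and the Duistermaat--Heckman formula.

The resulting bound $b_2\le 4$ is not new: it follows from \cite{KK} and the
classification of monotone symplectic $4$-manifolds. The idea of using the
Duistermaat--Heckman function is taken from \cite{HK}. The normalization in
Lemma~\ref{sum} and the integrality of the areas of invariant spheres are
familiar tools for monotone manifolds. See \cite{LP}, and also \cite{GHS} for
isolated fixed points and \cite{CSS} for a setting that includes actions with
two fixed surfaces. Our contribution is the count in Lemma~\ref{two}, which
treats isolated and non-isolated fixed points together.

\section{The pentagon space and periodic Hamiltonians}

This section collects standard material. Cohomology has real coefficients, and
$\omega(S)$ denotes the symplectic area of a surface $S$.

\subsection{The regular pentagon space.}
Let $W=(S^2)^5$ be the space of $5$-tuples of unit vectors in $\R^3$. Multiplying
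a symplectic form by a constant does not affect the existence of circle
actions, so we give each factor the rotation-invariant form of area $2$. Then
$[\omega_W]=c_1(W)$. The moment map for $SO(3)$ is a multiple of
$\mu=v_1+\dots+v_5$. Since $5$ is odd, no point of $Z=\mu^{-1}(0)$ consists of
collinear vectors, and so $SO(3)$ acts freely on $Z$. The {\em regular pentagon
space} $(P,\omega)$ is the symplectic quotient $Z/SO(3)$, a closed $4$-manifold.

The next lemma is well known \cite{Kl}. We include a proof, by the method of
\cite{Ki}.

\begin{Lemma}\label{pent}
$P$ is connected, $b_1(P)=0$, $b_2(P)=5$ and $[\omega]=c_1(P)$.
\end{Lemma}

\begin{proof}
At a critical point of $|\mu|^2$ outside $Z$, each $v_i$ equals $\pm u$, where
$u=\mu/|\mu|$, and at least three of them equal $u$. Move these three along
geodesics with initial velocities $x_1,x_2,x_3\perp u$ of sum zero. At time $t$
the vector $\mu$ has changed by $-\frac12t^2\sum|x_i|^2\,u+O(t^3)$. Thus the
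Hessian of $|\mu|^2$ is negative definite on a $4$-dimensional subspace.
Perturbing $|\mu|^2$ to a Morse function away from $Z$, we see that $W$ is built
from a tubular neighbourhood of $Z$ by attaching cells of dimension at least
$4$. The fibre of $\pi:Z\to P$ has the real cohomology of $S^3$, so restriction
and pullback give isomorphisms
\[
H^i(W)\cong H^i(Z)\cong H^i(P)\qquad(i\le2).
\]
This gives the first three claims. Finally, $TW|_Z$ is the sum of $\pi^*TP$ and
the trivial bundle with fibre $\mathfrak{so}(3)\otimes\C$. Hence
$\pi^*c_1(P)=c_1(W)|_Z=[\omega_W]|_Z=\pi^*[\omega]$, and $\pi^*$ is injective
on $H^2$.
\end{proof}

\subsection{Periodic Hamiltonians in dimension four.}
Let $S^1=\R/\Z$ act effectively on a closed connected symplectic $4$-manifold
$(M,\omega)$, with Hamiltonian $H$. Near a fixed point $p$ there are Darboux
coordinates in which
\[
H=H(p)+\pi\bigl(w_1|z_1|^2+w_2|z_2|^2\bigr).
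\]
The coprime integers $w_1,w_2$ are the {\em weights} at $p$. We need three
basic facts.

\begin{enumerate}
\item \cite[Lemma 2.1]{Ka} $H$ is a Morse--Bott function whose critical set is
the fixed set. Its minimum is a single point with weights $m,n\ge1$, or a
connected symplectic surface with weights $0,1$. The same holds for the
maximum, with signs reversed. Every other fixed point is a {\em saddle}, with
weights $a,-b$ where $a,b\ge1$. The Morse--Bott inequalities therefore give
\begin{equation}\label{morse}
b_2(M)\le\#\{\text{saddles}\}+\#\{\text{fixed surfaces}\}.
\end{equation}

\item \cite[Lemmas 2.2 and 2.5]{Ka} For $k\ge2$, a weight space of weight
$\pm k$ at a fixed point is tangent to a unique {\em $\Z_k$-sphere}. This is a
symplectic sphere which the circle rotates at speed $k$. It contains two fixed
points: its top $p$, with tangent weight $-k$, and its bottom $q$, with tangent
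weight $k$. Its area is $(H(p)-H(q))/k$.

\item (The Duistermaat--Heckman formula, \cite[Lemma 2.12]{Ka}.) Put
$t_0=\min H$. For $t_0\le t\le\max H$ let
\begin{equation}\label{dh}
\rho(t)=\rho_0(t)-\sum_{\substack{p\ \text{a saddle}\\ H(p)<t}}
\frac{t-H(p)}{a_p\,b_p},
\end{equation}
where $\rho_0(t)=(t-t_0)/(mn)$ if the minimum is a point, and
$\rho_0(t)=\omega(F)-(t-t_0)\,F\cdot F$ if it is a surface $F$. At a regular
value $t$, the number $\rho(t)$ is the area of $H^{-1}(t)/S^1$. Being concave,
$\rho$ is thus positive for $t_0<t<\max H$. If the maximum is a surface, then
$\rho(\max H)$ is its area, and is positive too.
\end{enumerate}

\subsection{Normalizing the Hamiltonian.}
The following is the {\em weight sum formula}; see \cite{LP} and the references
there.

\begin{Lemma}\label{sum}
If $[\omega]=c_1(M)$, then after adding a constant to $H$ we have
$H(p)=-(w_1+w_2)$ at every fixed point $p$.
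\end{Lemma}

\begin{proof}
Write $w(p)$ for the sum of the weights at $p$. Rotating a path from $p$ to
another fixed point $q$ gives an equivariant map $f:S^2\to M$, and
$\int f^*\omega=H(q)-H(p)$. The degree of an equivariant line bundle on the
rotating sphere is the difference of its weights at the poles. Applied to
$f^*\det TM$, this gives $\int f^*c_1=w(p)-w(q)$. So $H+w$ is constant on the
fixed set.
\end{proof}

\section{A periodic Hamiltonian has too few saddles}

Assume now that $[\omega]=c_1(M)$, and normalize $H$ as in Lemma~\ref{sum}. A
saddle lies at the integer level $b-a$. The minimum lies at level $-1$ if it is
a surface, and at level $-(m+n)\le-2$ if it is a point; symmetrically for the
maximum. So either $\min H<1<\max H$, or the maximum is a surface at level $1$.
In both cases fact 3 gives
\[
\rho(1)>0 .
\]
Also, every closed symplectic surface in $M$ has area at least $1$, since
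$[\omega]$ is integral.

\begin{Lemma}\label{two}
At most two saddles satisfy $H\le0$, and at most two satisfy $H\ge0$.
\end{Lemma}

\begin{proof}
Replacing $H$ by $-H$ exchanges the two claims, so we consider the saddles with
$H\le0$. Let $s\in\{0,1,2\}$ be the number of weights at the minimum that are at
least $2$.

\smallskip
{\em At most $s$ of these saddles have $b\ge2$.}
Such a saddle $p$ is the top of a $\Z_b$-sphere. That sphere has area at least
$1$, so its bottom $q$ satisfies $H(q)\le H(p)-b\le-b$. One weight at $q$ is
$b$, so the other is $-H(q)-b\ge0$. Hence $q$ lies in the minimum. By fact 2,
only $s$ such spheres reach the minimum, and each has a single top.

\smallskip
{\em At most $2-s$ of these saddles have $b=1$.}
Let $N$ be their number. Each lies at level $1-a$, so its term in the sum
(\ref{dh}) at $t=1$ is $a/a=1$. All the other terms are positive, and therefore
\[
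0<\rho(1)\le\rho_0(1)-N .
\]
It remains to check that $\rho_0(1)\le3-s$. If the minimum is a point, with
coprime weights $m\le n$, then
\[
\rho_0(1)=\frac{1+m+n}{mn}=\frac1m+\frac1n+\frac1{mn}.
\]
For $s=0,1,2$ this is largest at $(m,n)=(1,1),(1,2),(2,3)$, where it equals
$3,2,1$ respectively. If the minimum is a surface $F$, then $s=0$ and
$\omega(F)=\langle c_1(M),F\rangle=\chi(F)+F\cdot F$, so
\[
\rho_0(1)=\omega(F)-2\,F\cdot F=2\chi(F)-\omega(F)\le4-1=3.\qedhere
\]
\end{proof}

\begin{Theorem}\label{main}
If a closed connected symplectic $4$-manifold $M$ with $[\omega]=c_1(M)$ carries
a nontrivial Hamiltonian circle action, then $b_2(M)\le4$. In particular, the
regular pentagon space has no nonconstant periodic Hamiltonian, and every
symplectic circle action on it is trivial.
\end{Theorem}

\begin{proof}
Divide by the kernel to make the action effective, and normalize $H$. If there
is no fixed surface, then Lemma~\ref{two} allows at most four saddles, and
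(\ref{morse}) gives $b_2(M)\le4$.

Otherwise, replacing $H$ by $-H$ if necessary, the minimum is a surface. It lies
at level $-1$, so all saddles have $H\ge0$, and there are at most two of them.
There are at most two fixed surfaces, so again $b_2(M)\le4$.

Lemma~\ref{pent} shows that $P$ has $[\omega]=c_1$ and $b_2=5$. It also has
$b_1=0$, so any symplectic circle action on $P$ is Hamiltonian, hence trivial.
\end{proof}

The bound is attained by the monotone three-fold blow-up of $\C P^2$, which is
toric.

The non-closedness observed in \cite{HK} follows as it does there. For edge
lengths $\ell$ near $(1,\dots,1)$ the pentagon spaces form a smooth family, so
they give symplectic forms $\omega_\ell$ on $P$ which converge to $\omega$. When
$\ell_1\ne\ell_2$ and $\ell_4\ne\ell_5$, bending along two diagonals makes
$\omega_\ell$ toric \cite{Kl,KM}. By Theorem~\ref{main}, the limit of these toric
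forms has no circle action.

\end{document}
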